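\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\XX{\mathbb X}
\def\UU{\mathbb U}
\def\OO{\mathcal O}
\def\Omc{\RR^N\setminus\Omega}
\def\bOm{\overline\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exact controllability]{Exact controllability from the exterior of
space-time fractional diffusive equations: the critical line $\alpha+2s=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^N$ be a bounded Lipschitz domain, $0<\alpha\le1$ and
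$0<s<1$. The equation $\mathbb D_t^\alpha u+(-\Delta)^su=0$ in
$(0,T)\times\Omega$ is approximately controllable from every open set
$\OO\subset\Omc$, while for $\alpha<1$ the known results on exact control are
negative. We show that exact controllability is decided by the line
$\alpha+2s=2$. If $\alpha+2s>2$, any two states whose spectral coefficients
decay like $\exp(-R\lambda_n^{1/(2s)})$, with $R$ large, can be joined exactly,
in any time and from any $\OO$. The exponent $1/(2s)$ is optimal. If
$\alpha+2s\le2$, no non-zero finite combination of eigenfunctions can be steered
to zero, even from the whole exterior. Above the line the reachable space does
not depend on $T$, and on an interval it is described by holomorphic extension
to a rhombus of half-angle $\pi(2-\alpha)/(4s)$. The method also gives exact
controllability of the subdiffusion equation $\mathbb D_t^\alpha u-\Delta u=f$
for every $\alpha\in(0,1)$. It rests on a version of the Lebeau--Robbiano
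strategy that needs no dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded domain with Lipschitz boundary,
and let $\OO\subset\RR^N\setminus\bOm$ be a non-empty open set. We study the
exact controllability of the system
\begin{equation}\label{main}
\begin{cases}
\mathbb D_t^\alpha u+(-\Delta)^su=0&\mbox{ in }(0,T)\times\Omega,\\
u=g\chi_{(0,T)\times\OO}&\mbox{ in }(0,T)\times(\Omc),\\
u(0,\cdot)=u_0&\mbox{ in }\Omega.
\end{cases}
\end{equation}
Here $0<\alpha\le1$, $0<s<1$, $\mathbb D_t^\alpha$ is the Caputo derivative and
$(-\Delta)^s$ is the fractional Laplacian on $\RR^N$. We say that the control
$g$ steers $u_0$ to $u_1$ in time $T$ if $u(T,\cdot)=u_1$ in $\Omega$.

Exterior control was introduced by Warma \cite{Wa}, who proved that \eqref{main}
is approximately controllable for all $\alpha$, $s$, $T$ and $\OO$. For the
Laplacian and interior controls, the corresponding result is due to Fujishiro
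and Yamamoto \cite{FY}. When $\alpha<1$, what is known beyond this is negative.
L\"u and Zuazua \cite{LuZ} showed that such equations cannot be brought to
permanent rest. Chorfi, Et-tahri and Maniar \cite{CEM} showed, for the Laplacian
and bounded localized controls, that some data in $L^2(\Omega)$ cannot be
steered to zero even at the single instant $T$. Their paper also discusses
earlier attempts at positive results, one of them by the moment method. The
obstacle is that a mode with eigenvalue $\lambda$ is damped by a factor of order
$1/\lambda$ only. The classical methods \cite{FR,LR} use exponential damping to
pay for the control of high frequencies.

When $\alpha=1$, the value $s=1/2$ is critical. We refer to \cite{MZ,Mi} for
spectral powers of the Laplacian, to \cite{BH,WZ} for interior and exterior
control of $(-\Delta)^s$ on an interval, to \cite{Ko} for negative results on
the line and the circle, and to the survey \cite{CCEM}.

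For $\alpha<1$, these results show that some states cannot be controlled. They
do not say which states can, or even whether the first eigenfunction is one of
them. We prove that the answer depends on the sign of $\alpha+2s-2$, in every
dimension and every geometry.
\begin{itemize}
\item If $\alpha+2s>2$, the system is exactly controllable in a space of
analytic states that contains all the eigenfunctions. The exponent defining this
space is optimal.
\item If $\alpha+2s\le2$, no eigenfunction can be steered to zero or reached
from zero, whatever $T$ and $\OO$ are.
\end{itemize}
As far as we know, this is the first exact controllability theorem for a
time-fractional diffusion equation with a localized control, and the critical
line has not appeared before.

The line arises as follows. The time profile of a control acts on the mode
$\lambda$ through an entire function of $\lambda$, which grows at most
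polynomially in the sector $|\arg\lambda|\le\pi-\alpha\pi/2$. In terms of the
frequency $k=\lambda^{1/(2s)}$, this sector has half-angle
\begin{equation}\label{angle}
\theta_*:=\frac{\pi(2-\alpha)}{4s}.
\end{equation}
We have $\theta_*<\pi/2$ exactly when $\alpha+2s>2$. In that case we construct
profiles whose effect decays faster than any $e^{-Ck}$. The control then
supplies the damping that the equation lacks. If $\theta_*\ge\pi/2$, the sector
contains a half-plane, and a uniqueness theorem for bounded holomorphic
functions gives an obstruction.

Several ideas are borrowed. The dyadic argument goes back to Lebeau and Robbiano
\cite{LR}, and spaces with exponential spectral weights appear for the heat
equation in \cite{FR,EZ}. Lemma \ref{lem-PW} is a Paley--Wiener theorem of
Djrbashian's type \cite{Dj}. Proposition \ref{prop-spec} belongs to the
quantitative unique continuation theory of \cite{RS,GR}. The factorization
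\eqref{psi} was used by Kwa\'snicki \cite{Kw} in spectral theory on the
half-line. For the classical heat equation, the time invariance of the reachable
space is in \cite{Se}, and its description on an interval is in
\cite{MRR,DE,HO}.

Section \ref{sec-main} states the results. Section \ref{sec-pre} collects the
tools and proves a spectral inequality for exterior observation. Section
\ref{sec-mult} constructs the time profiles, proves an abstract controllability
theorem and relates reachable states to the Helmholtz equation. The main results
are proved in Section \ref{sec-proof}.

\section{The main results}\label{sec-main}

Let $A$ be the realization of $(-\Delta)^s$ in $L^2(\Omega)$ with zero exterior
condition. Let $0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues and
$(\varphi_n)$ a real orthonormal basis of eigenfunctions. For
$g\in W^{s,2}(\Omc)$, we denote by $U_g\in W^{s,2}(\RR^N)$ the extension of $g$
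that satisfies $(-\Delta)^sU_g=0$ in $\Omega$. With the Mittag-Leffler functions
$E_{\alpha,\beta}$, we put
\[
E_\alpha:=E_{\alpha,1},\qquad
e_\alpha(t,\lambda):=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).
\]
The scalar product of $L^2(\Omega)$ is written $(\cdot,\cdot)$. Functions may be
complex valued. For real data, real controls are obtained by taking real parts.

\begin{definition}
A measurable function $g:(0,T)\to W^{s,2}(\Omc)$ is an \emph{admissible control}
if it vanishes a.e.\ outside $\OO$ and
$\int_0^T(T-t)^{\alpha-1}\|g(t)\|_{W^{s,2}(\Omc)}\,dt<\infty$. It \emph{steers}
$u_0\in L^2(\Omega)$ to $u_1\in L^2(\Omega)$ in time $T$ if, for every $n$,
\begin{equation}\label{moment}
(u_1,\varphi_n)=E_\alpha(-\lambda_nT^\alpha)(u_0,\varphi_n)
+\lambda_n\int_0^Te_\alpha(T-t,\lambda_n)\,(U_{g(t)},\varphi_n)\,dt.
\end{equation}
The \emph{reachable space} $\mathcal R_T$ is the set of states to which $0$ can
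be steered in time $T$.
\end{definition}

The right-hand side of \eqref{moment} is the $n$-th coefficient of $u(T,\cdot)$
in the representation of solutions given in \cite[Section 4]{Wa}. Clearly $u_0$
can be steered to $u_1$ if and only if
$u_1-E_\alpha(-T^\alpha A)u_0\in\mathcal R_T$. For $\rho,R>0$ we set
\[
\XX_{\rho,R}:=\Big\{v\in L^2(\Omega):\ \|v\|_{\rho,R}^2:=
\sum_{n}e^{2R\lambda_n^\rho}|(v,\varphi_n)|^2<\infty\Big\}.
\]
Our first result is exact controllability above the critical line.

\begin{theorem}\label{theo-pos}
Assume that $\alpha+2s>2$. Let $\rho=1/(2s)$ and
$\beta>\alpha/(\alpha+2s-2)$. There are constants $R,C>0$, independent of $T$,
with the following property. For every $T>0$ and all
$u_0,u_1\in\XX_{\rho,R}$, there is a control
$g\in C^\infty([0,T];W_0^{1,2}(\OO))$, vanishing on $[0,T/2]$, that steers $u_0$
to $u_1$ in time $T$ and satisfies
\[
\sup_{0\le t\le T}\|g(t)\|_{W^{1,2}(\OO)}\le e^{C(1+T^{-\beta})}
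\big(\|u_0\|_{\rho,R}+\|u_1\|_{\rho,R}\big).
\]
\end{theorem}

On and below the line, controls are of no use for joining finite combinations of
eigenfunctions. This holds even for $\OO=\RR^N\setminus\bOm$.

\begin{theorem}\label{theo-neg}
Assume that $\alpha+2s\le2$, and let $u_0,u_1$ be finite linear combinations of
the $\varphi_n$. If an admissible control steers $u_0$ to $u_1$ in time $T$,
then $u_1=E_\alpha(-T^\alpha A)u_0$. In particular, $u_0$ can be steered to zero
only if $u_0=0$.
\end{theorem}

The exponent in Theorem \ref{theo-pos} cannot be lowered.

\begin{theorem}\label{theo-opt}
For all $\alpha$, $s$ and $T$, every element of $\mathcal R_T$ is real analytic
in $\Omega$. If $\rho<1/(2s)$ and $R>0$, then
$\XX_{\rho,R}\not\subset\mathcal R_T$. If moreover $\alpha<1$, then some
$u_0\in\XX_{\rho,R}$ cannot be steered to zero in time $T$.
\end{theorem}

Next we describe the reachable space above the line.

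\begin{theorem}\label{theo-reach}
Assume that $\alpha+2s>2$.
\begin{enumerate}
\item The space $\mathcal R_T$ does not depend on $T>0$.
\item Let $\Omega=(-1,1)$, $\OO=\RR\setminus[-1,1]$ and
\[
\mathcal Q:=\{x+iy:\ |y|<(1-|x|)\tan\theta_*\}.
\]
Every element of $\mathcal R_T$ extends holomorphically to $\mathcal Q$.
Conversely, the restriction to $\Omega$ of any function holomorphic near
$\overline{\mathcal Q}$ belongs to $\mathcal R_T$.
\end{enumerate}
\end{theorem}

For $s=1$, the condition $\alpha+2s>2$ holds for every $\alpha>0$, and we obtain
the following result for the usual subdiffusion equation.

\begin{theorem}\label{theo-local}
Let $\Omega$ be a smooth bounded domain, $\omega\subset\Omega$ a non-empty open
set, $\Delta_D$ the Dirichlet Laplacian and $0<\alpha<1$. There is $R>0$ such
that, for every $T>0$ and all $u_0,u_1\in D(e^{R\sqrt{-\Delta_D}})$, there is
$f\in C^\infty([0,T];L^2(\omega))$ for which the solution of
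\[
\mathbb D_t^\alpha u-\Delta_Du=f\chi_\omega,\qquad u(0)=u_0,
\]
satisfies $u(T)=u_1$.
\end{theorem}

\begin{remark}
We add three comments.
\begin{enumerate}
\item The target is hit at time $T$. For $\alpha<1$ the state need not stay
there afterwards, so there is no conflict with \cite{LuZ}.
\item Our concern is the case $\alpha<1$. We allow $\alpha=1$ because the proofs
are the same. The line then reduces to $s=1/2$. For $s>1/2$ we have
$e^{-TA}L^2(\Omega)\subset\XX_{1/(2s),R}$, so Theorem \ref{theo-pos} gives null
controllability in $L^2(\Omega)$, in agreement with \cite{WZ}.
\item We do not determine the best constant $R$, and we do not describe
$\mathcal R_T$ for $N\ge2$. Setting $\alpha=s=1$ formally in Theorem
\ref{theo-reach} gives the square of \cite{MRR,DE}. The rhombus opens into a
strip as $(\alpha,s)$ approaches the critical line.
\end{enumerate}
\end{remark}

\section{Preliminary results}\label{sec-pre}

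The letters $C,c$ denote positive constants that may change from line to line.
Complex powers are principal. For $0<\theta<\pi$, the contour $\mathcal C_\theta$
consists of the two rays $\arg p=\pm\theta$, oriented by increasing imaginary
part.

\subsection{The Caputo derivative and the Mittag-Leffler functions}

We have $\mathbb D_t^1=\partial_t$ and, for $\alpha<1$,
\[
\mathbb D_t^\alpha u(t)=\frac{d}{dt}\int_0^t
\frac{u(\tau)-u(0)}{\Gamma(1-\alpha)(t-\tau)^{\alpha}}\,d\tau.
\]
Recall that $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\beta)$, and let
\[
S:=\{re^{i\phi}:\ r\ge0,\ |\phi|\le\pi-\alpha\pi/2\}.
\]
We use the following standard facts \cite{Po,GKMR}. First,
\begin{equation}\label{ML1}
|E_\alpha(-\lambda)|\le C,\qquad
|E_{\alpha,\alpha}(-\lambda)|\le C(1+|\lambda|)^{1/\alpha},\qquad\lambda\in S.
\end{equation}
Second, for $x\ge0$,
\begin{equation}\label{ML2}
ce^x\le E_\alpha(x^\alpha)\le Ce^x,\qquad 0<E_\alpha(-x)\le1,
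\end{equation}
and $E_\alpha(-x)\ge c/(1+x)$ if $\alpha<1$. Third, for $t,\lambda>0$ and
$\Re p\ge0$, we have $0<e_\alpha(t,\lambda)\le C/(\lambda t)$ and
\begin{equation}\label{Lap}
\int_0^\infty e^{-pt}e_\alpha(t,\lambda)\,dt=\frac1{p^\alpha+\lambda},\qquad
e_\alpha(t,\lambda)=\frac1{2\pi i}\int_{\mathcal C_{2\pi/3}}
\frac{e^{pt}}{p^\alpha+\lambda}\,dp.
\end{equation}

\subsection{The fractional Laplacian}

Functions on $\Omega$ are extended by zero. The operator $(-\Delta)^s$ is the
Fourier multiplier $|\xi|^{2s}$. The operator $A$ is associated with the form
\[
\mathcal F(v,w)=(2\pi)^{-N}\int_{\RR^N}|\xi|^{2s}\,\widehat v\,
\overline{\widehat w}\,d\xi
\]
on $W_0^{s,2}(\bOm):=\{v\in W^{s,2}(\RR^N):\ v=0\mbox{ in }\Omc\}$. The map
$g\mapsto U_g$ is linear and bounded, and $\mathcal F(U_g,w)=0$ for all
$w\in W_0^{s,2}(\bOm)$; see \cite[Section 3.3]{Wa}.

Fix a ball $\OO_0$ with center $x_0$ and $\overline{\OO_0}\subset\OO$. Let
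$\UU:=W_0^{1,2}(\OO_0)$, and define $B\in\mathcal L(\UU,L^2(\Omega))$ by
\[
Bg(x):=C_{N,s}\int_{\OO_0}\frac{g(y)}{|x-y|^{N+2s}}\,dy,
\]
where $C_{N,s}$ is the constant in the singular integral defining $(-\Delta)^s$.
For $g\in\UU$ we have $U_g-g\in W_0^{s,2}(\bOm)$, and therefore
\begin{equation}\label{UB}
\lambda_n(U_g,\varphi_n)=\mathcal F(U_g-g,\varphi_n)
=-\mathcal F(g,\varphi_n)=(Bg,\varphi_n).
\end{equation}

For $r\ge0$ and $\Re k>0$, set
\begin{equation}\label{psi}
\psi_k(r):=\frac{r^s-k^{2s}}{r-k^2}
=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s\,dt}{(t+r)(t+k^2)}.
\end{equation}
Thus $(-\Delta)^s-k^{2s}=(-\Delta-k^2)\psi_k(-\Delta)$. The function $\psi_k(r)$
is holomorphic in $k$, and it is positive for $k>0$. For $t>0$ we have
\[
|t+k^2|\ge\frac{\Re k}{|k|}(t+|k|^2),\qquad
\Re\frac{k}{t+k^2}\ge\frac{\Re k}{t+|k|^2}.
\]
Moreover $s(r+|k|^2)^{s-1}\le\psi_{|k|}(r)\le\psi_{|k|}(0)=|k|^{2s-2}$. Hence
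\begin{equation}\label{psi-est}
s\,\frac{\Re k}{|k|}\,(r+|k|^2)^{s-1}\le|\psi_k(r)|\le\frac{|k|^{2s-1}}{\Re k}.
\end{equation}

\subsection{A quantitative unique continuation principle}

We use the classical propagation of smallness, a consequence of the
two-constants theorem (see e.g.\ \cite{Ve}). Let $D\subset\CC^m$ be open and
connected, $E$ a non-empty open subset of $D\cap\RR^m$, and $K\subset D$
compact. Then there are $C>0$ and $\nu\in(0,1)$ such that
\begin{equation}\label{small}
\sup_K|f|\le C\|f\|_{L^2(E)}^\nu
\quad\mbox{for all $f$ holomorphic in $D$ with $|f|\le1$}.
\end{equation}

\begin{proposition}\label{prop-spec}
There is $C_0>0$ such that, for every $\Lambda\ge1$ and every $v$ in the span of
$\{\varphi_n:\lambda_n\le\Lambda\}$,
\[
\|v\|_{L^2(\Omega)}\le C_0e^{C_0\Lambda^{1/(2s)}}\|B^*v\|_{\UU}.
\]
\end{proposition}

\begin{proof}
Assume that $\|v\|_{L^2(\Omega)}=1$ and put $\varepsilon:=\|B^*v\|_\UU\le C$.
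Below, $\nu>0$ may decrease from line to line. Let $\gamma:=N/2+s$ and
\[
F(x):=\int_\Omega v(y)|x-y|^{-2\gamma}\,dy.
\]

{\bf Step 1}. The function $F$ is bounded in $W^{1,2}(\OO_0)$, and it has a
bounded holomorphic extension to a complex ball about $x_0$. All bounds are
independent of $v$. For a fixed cut-off $0\le\eta\in\mathcal D(\OO_0)$, equal to
$1$ near $x_0$,
\[
\int\eta|F|^2\,dx\le C|(v,B(\eta F))|\le C\varepsilon.
\]
By \eqref{small}, $|F|\le C\varepsilon^\nu$ on a smaller complex ball. Cauchy's
estimates give $|\Delta^jF|\le C^{j+1}(2j)!\,\varepsilon^\nu$ near $x_0$.

{\bf Step 2}. For $(a,b,c)\in\CC\times\CC^N\times\CC$, let
\[
\Psi(a,b,c):=\int_\Omega v(y)\,(a|y|^2-2b\cdot y+c)^{-\gamma}\,dy.
\]
This function is holomorphic and bounded on the convex open set $D$ defined by
\[
\Re(a|y|^2-2b\cdot y+c)>\delta\quad\mbox{for all }y\in\bOm.
\]
We fix $\delta>0$ so small that $D$ contains $(1,x_0,|x_0|^2)$ and $(0,0,1)$.
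Write $(q)_j=q(q+1)\cdots(q+j-1)$. Since
$\Delta^j|x|^{-2\gamma}=4^j(\gamma)_j(s+1)_j|x|^{-2\gamma-2j}$, the binomial
series gives
\[
\Psi(1,x,|x|^2+w)=\sum_{j\ge0}\frac{(-w)^j}{4^jj!\,(s+1)_j}\,\Delta^jF(x)
\]
for real $x$ near $x_0$ and small $w$. Since $(2j)!\le4^jj!\,(s+1)_j$, Step 1
shows that the sum is $O(\varepsilon^\nu)$. As $\Psi$ is homogeneous, we get
$|\Psi|\le C\varepsilon^\nu$ on a real neighborhood of $(1,x_0,|x_0|^2)$. By
\eqref{small}, there is $r>0$ such that $|\Psi(0,b,1)|\le C\varepsilon^\nu$ for
all complex $b$ with $|b|\le r$.

{\bf Step 3}. For a real unit vector $e$, the coefficient of $\zeta^n$ in
$\Psi(0,\zeta e,1)$ is
\[
\frac{2^n(\gamma)_n}{n!}\int_\Omega v(y)(e\cdot y)^n\,dy.
\]
The factor in front is at least $1$, because $\gamma>1/2$. Hence the integral is
at most $Cr^{-n}\varepsilon^\nu$ in modulus. Summing the exponential series, we
obtain $|\widehat v(\xi)|\le Ce^{|\xi|/r}\varepsilon^\nu$.

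Finally, let $\mu:=(2\Lambda)^{1/(2s)}$. Since $\mathcal F(v,v)\le\Lambda$, the
frequencies $|\xi|>\mu$ carry at most half of $\|v\|_{L^2}^2=1$. Thus
$1\le C\mu^Ne^{2\mu/r}\varepsilon^{2\nu}$, which is the assertion.
\end{proof}

\section{Some results on control multipliers}\label{sec-mult}

A control of the form $y(T-t)f$, with $y$ scalar and $f\in\UU$, steers $0$ to
$H(A)Bf$, where $H(\lambda)=\int_0^Ty(t)e_\alpha(t,\lambda)\,dt$. We call $H$
the \emph{multiplier} of the \emph{profile} $y$.

\subsection{A rapidly decaying multiplier}

\begin{lemma}\label{lem-PW}
Let $H$ be entire. Assume that $|H(\lambda)|\le Ce^{\tau|\lambda|^{1/\alpha}}$ on
$\CC$ and that $|H(\lambda)|\le M(1+|\lambda|)^{-2}$ on $S$. Then
\[
y(t):=\frac{\alpha}{2\pi i}\int_{i\RR}e^{-pt}p^{\alpha-1}H(-p^\alpha)\,dp
\]
is continuous, vanishes for $t\ge\tau$, satisfies $|y|\le C_\alpha M$, and
\[
\int_0^\tau y(t)e_\alpha(t,\lambda)\,dt=H(\lambda),\qquad\lambda>0.
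\]
If $H$ decays faster than any power on $S$, then $y$ is smooth.
\end{lemma}

\begin{proof}
For $p\in i\RR$ we have $-p^\alpha\in\partial S$. So the integral converges
absolutely, and the bound and the regularity of $y$ follow.

Let $\tau'>\tau$. The function $(1+p)^{2\alpha}e^{-\tau'p}H(-p^\alpha)$ is of
exponential type for $\Re p\ge0$. It is bounded on the imaginary axis and on the
positive real axis. By the Phragm\'en--Lindel\"of principle in each quadrant, it
is bounded for $\Re p\ge0$. Moving the line of integration to the right gives
$y(t)=0$ for $t>\tau'$.

By \eqref{Lap}, Fubini's theorem and the substitution $\mu=p^\alpha$,
\[
\int_0^\infty y(t)e_\alpha(t,\lambda)\,dt
=\frac1{2\pi i}\int_{\mathcal C_{\alpha\pi/2}}\frac{H(-\mu)}{\mu+\lambda}\,d\mu
=H(\lambda).
\]
In the last step we closed the contour to the left, where $-\mu\in S$.
\end{proof}

\begin{lemma}\label{lem-h}
Let $0<\kappa<1/(2-\alpha)$. There is an entire function $h$ such that
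$|h(\lambda)|\le Ce^{|\lambda|^{1/\alpha}/2}$ on $\CC$,
\begin{equation}\label{h-sector}
ce^{-C|\lambda|^\kappa}\le|h(\lambda)|\le Ce^{-c|\lambda|^\kappa},
\qquad\lambda\in S,
\end{equation}
and, for some $b,C_1>0$,
\begin{equation}\label{h-real}
C_1^{-1}e^{-2b\lambda^\kappa}\le h(\lambda)\le C_1e^{-b\lambda^\kappa},
\qquad\lambda\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\kappa<1$. For $j\ge2$, put $\mu_j:=j^{1/\kappa}$,
$a_j:=2j^{-1/(\alpha\kappa)}\log j$ and
\[
G_j(\lambda):=1-\frac{E_\alpha(-a_j^\alpha\lambda)}{E_\alpha(a_j^\alpha\mu_j)}.
\]
Then $G_j(-\mu_j)=0$ and $\sum a_j<\infty$. By \eqref{ML2}, the denominator is
at least $cj^2$. Using \eqref{ML1} and $|E_\alpha(z)|\le E_\alpha(|z|)$, we get
\[
|G_j-1|\le Cj^{-2}\ \mbox{ on }S,\qquad
|G_j(\lambda)-1|\le Cj^{-2}e^{a_j|\lambda|^{1/\alpha}}\ \mbox{ on }\CC.
\]
Choose $J$ with $CJ^{-2}\le1/2$ and $\sum_{j\ge J}a_j\le1/4$. The product
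$G:=\prod_{j\ge J}G_j$ is entire and positive on $[0,\infty)$. It satisfies
$c\le|G|\le C$ on $S$ and $|G(\lambda)|\le Ce^{|\lambda|^{1/\alpha}/4}$ on $\CC$.
We set
\[
h:=G/P,\qquad P(\lambda):=\prod_{j\ge J}(1+\lambda/\mu_j).
\]
The function $h$ is entire, because $G$ vanishes at the simple zeros of $P$.

The counting function $n(t)$ of $(\mu_j)_{j\ge J}$ satisfies
$|n(t)-t^\kappa|\le C\min(1,t^\kappa)$. Hence, as $\lambda\to\infty$ in $S$,
\[
\log P(\lambda)=\lambda\int_0^\infty\frac{n(t)\,dt}{t(t+\lambda)}
=\frac{\pi\lambda^\kappa}{\sin\pi\kappa}+O(\log|\lambda|).
\]
The assumption on $\kappa$ means that $\kappa(\pi-\alpha\pi/2)<\pi/2$. So
$\Re\lambda^\kappa\ge c|\lambda|^\kappa$ on $S$. This proves \eqref{h-sector},
and \eqref{h-real} with $b=2\pi/(3\sin\pi\kappa)$.

Fix $\kappa'\in(\kappa,1)$. By Hadamard's minimum modulus theorem
\cite[Section 8.7]{Ti}, $|P(\lambda)|\ge\exp(-|\lambda|^{\kappa'})$ for large
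$|\lambda|$ outside the discs $|\lambda+\mu_j|\le1/\mu_j$. The radii have a
finite sum, so every interval $[r,r+C]$ contains the radius of a circle about
$0$ that avoids these discs. The maximum principle on these circles gives the
bound for $h$ on $\CC$.
\end{proof}

\subsection{A Lebeau--Robbiano theorem without dissipation}

In this subsection, $A\ge c>0$ is any self-adjoint operator on a Hilbert space
$\mathbb H$, the space $\UU$ is any Hilbert space, and
$B\in\mathcal L(\UU,\mathbb H)$. We write $\Pi_\Lambda:=\chi_{[0,\Lambda]}(A)$.

\begin{theorem}\label{theo-abs}
Let $0<\rho<1/(2-\alpha)$, and assume that
\begin{equation}\label{spec}
\|\Pi_\Lambda v\|\le C_0e^{C_0\Lambda^\rho}\|B^*\Pi_\Lambda v\|,
\qquad v\in\mathbb H,\ \Lambda\ge1.
\end{equation}
Let $\beta>\alpha\rho/(1-(2-\alpha)\rho)$. There are $R,C>0$ such that, for every
$T>0$ and $z\in D(e^{RA^\rho})$, there is $f\in C^\infty([0,T];\UU)$, vanishing
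on $[0,T/2]$, with
\[
z=\int_0^Te_\alpha(T-t,A)Bf(t)\,dt,\qquad
\sup_t\|f(t)\|\le e^{C(1+T^{-\beta})}\|e^{RA^\rho}z\|.
\]
\end{theorem}

\begin{proof}
Choose $\kappa\in(\rho,1/(2-\alpha))$ with
$\alpha\rho\kappa/(\kappa-\rho)\le\beta$. Let $h$ be given by Lemma \ref{lem-h}.
By Lemma \ref{lem-PW}, it is the multiplier of a smooth profile $y$ that
vanishes for $t\ge1/2$. By scaling, $y_\tau(t):=\tau^{-\alpha}y(t/\tau)$ has the
multiplier $h(\tau^\alpha\lambda)$. We define $L$, $M$ and $R$ by
\[
L^{\kappa-\rho}=12,\qquad M=C_0L^\rho,\qquad R=8M.
\]

{\bf Step 1}. For $\Lambda\ge1$, define $\tau=\tau(\Lambda)$ by
$b(\tau^\alpha\Lambda)^\kappa=M\Lambda^\rho$, and put
$h_\Lambda(\lambda):=h(\tau^\alpha\lambda)$. By \eqref{h-real}, we have
$h_\Lambda\ge C_1^{-1}e^{-2M\Lambda^\rho}$ on $[0,\Lambda]$. For
$\lambda>L\Lambda$,
\[
h_\Lambda(\lambda)\le C_1e^{-M\lambda^\rho(\lambda/\Lambda)^{\kappa-\rho}}
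\le C_1e^{-12M\lambda^\rho}\le C_1e^{-4M\Lambda^\rho}e^{-R\lambda^\rho}.
\]
We apply \eqref{spec} at the level $L\Lambda$ to $h_\Lambda(A)v$ and obtain
\begin{align}
\|\Pi_\Lambda v\|
&\le C_0C_1e^{3M\Lambda^\rho}\|B^*\Pi_{L\Lambda}h_\Lambda(A)v\|\notag\\
&\le C_2e^{3M\Lambda^\rho}\|B^*h_\Lambda(A)v\|
+C_2e^{-M\Lambda^\rho}\|e^{-RA^\rho}v\|,\label{one-step}
\end{align}
with $C_2$ independent of $\Lambda$.

{\bf Step 2}. Let $\Lambda_j^\rho=2^j\Lambda_0^\rho$ and
$\tau_j:=\tau(\Lambda_j)$. The sequence $(\tau_j)$ decreases. We choose
$\Lambda_0\ge1$ so large that
\[
\tau_0\le T\qquad\mbox{and}\qquad C_2\sum_{j\ge0}e^{-M\Lambda_j^\rho}\le\frac12.
\]
Since $\tau^\alpha=(M/b)^{1/\kappa}\Lambda^{\rho/\kappa-1}$, this can be done with
$\Lambda_0^\rho\le C(1+T^{-\beta})$. On $(\Lambda_{j-1},\Lambda_j]$ we have
$R\lambda^\rho\ge4M\Lambda_j^\rho$. Therefore
\[
\|e^{-RA^\rho}v\|\le\|\Pi_{\Lambda_0}v\|
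+\sum_{j\ge1}e^{-4M\Lambda_j^\rho}\|\Pi_{\Lambda_j}v\|.
\]
We insert \eqref{one-step} and absorb the remainders. This gives
\begin{equation}\label{obs}
\|e^{-RA^\rho}v\|\le\sum_{j\ge0}c_j\|B^*h_{\Lambda_j}(A)v\|,
\end{equation}
where $c_0=2C_2e^{3M\Lambda_0^\rho}$ and $c_j=2C_2e^{-M\Lambda_j^\rho}$ for
$j\ge1$.

{\bf Step 3}. By \eqref{obs}, the map
$(c_jB^*h_{\Lambda_j}(A)v)_j\mapsto(v,z)$ is a well-defined linear functional on
a subspace of $\ell^1(\UU)$, of norm at most $\|e^{RA^\rho}z\|$. The
Hahn--Banach theorem gives $f_j\in\UU$ such that
\[
\sup_j\|f_j\|\le\|e^{RA^\rho}z\|,\qquad z=\sum_jc_jh_{\Lambda_j}(A)Bf_j.
\]
Set $f(t):=\sum_jc_jy_{\tau_j}(T-t)f_j$. Each derivative of $y_{\tau_j}$ is
bounded by a constant times a power of $\Lambda_j$. So the series converges in
$C^m([0,T];\UU)$ for every $m$, and
$\sup_t\|f(t)\|\le e^{C\Lambda_0^\rho}\|e^{RA^\rho}z\|$. Since $\tau_j\le T$, the
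function $f$ vanishes on $[0,T/2]$. Termwise integration gives the required
identity.
\end{proof}

\subsection{Reachable states and the Helmholtz equation}

We return to the setting of Section \ref{sec-main}.

\begin{lemma}\label{lem-Y}
Let $z\in\mathcal R_T$. There are $m>0$ and an entire function
$Y:\CC\to W^{s,2}(\RR^N)$ such that
\begin{equation}\label{Y}
((-\Delta)^s-\lambda)Y(\lambda)=-z\quad\mbox{in }\Omega,
\end{equation}
and $\|Y(\lambda)\|_{L^2(\RR^N)}\le C(1+|\lambda|)^m$ for $\lambda\in S$.
\end{lemma}

\begin{proof}
Let $g$ steer $0$ to $z$, and put
$H(\lambda):=\int_0^Te_\alpha(T-t,\lambda)U_{g(t)}\,dt$. This function is entire
with values in $W^{s,2}(\RR^N)$. It satisfies $(-\Delta)^sH(\lambda)=0$ in
$\Omega$, and it is polynomially bounded on $S$ by \eqref{ML1}. Define
\[
Y(\lambda):=H(\lambda)+(A-\lambda)^{-1}\big(\lambda H(\lambda)|_\Omega-z\big).
\]
Then \eqref{Y} holds. By \eqref{moment},
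$(\lambda_nH(\lambda_n)-z,\varphi_n)=0$ for every $n$. So all the poles are
removable.

Since $A$ is self-adjoint, there is $m$ such that
$\|Y(\lambda)\|_{L^2}\le C(1+|\lambda|)^m(1+|\Im\lambda|^{-1})$ on $S$. For large
$x>0$, the disc $|\lambda-x|\le2$ lies in $S$. On its boundary we have
$|(\lambda-x)^2-4|=4|\Im\lambda|$. The maximum principle for
$((\lambda-x)^2-4)Y(\lambda)$ gives $\|Y(\lambda)\|_{L^2}\le Cx^m$ when
$|\lambda-x|\le1$. The remaining part of $S\cap\{|\Im\lambda|\le1\}$ is bounded.
\end{proof}

We also need an interior estimate. Suppose that $V\in L^2(\Omega)$ solves
$(\Delta+k^2)V=0$ in $\Omega$, with $\Re k>0$, and that
$0<d<\operatorname{dist}(x,\partial\Omega)$. The mean value formula reads
\[
\int_{|y-x|<d}V(y)\,dy=(2\pi d/k)^{N/2}J_{N/2}(kd)\,V(x).
\]
The asymptotics of the Bessel function then give, for $|\Im k|\ge C_d$,
\begin{equation}\label{decay}
|V(x)|\le C_d\,|k|^{(N+1)/2}e^{-d|\Im k|}\,\|V\|_{L^2(\Omega)}.
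\end{equation}

\section{Proof of the main results}\label{sec-proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-pos}]
Proposition \ref{prop-spec} gives \eqref{spec} with $\rho=1/(2s)$. The condition
$\rho<1/(2-\alpha)$ is equivalent to $\alpha+2s>2$, and
$\alpha\rho/(1-(2-\alpha)\rho)=\alpha/(\alpha+2s-2)$. We apply Theorem
\ref{theo-abs} to $z:=u_1-E_\alpha(-T^\alpha A)u_0$. By \eqref{ML2}, we have
$\|z\|_{\rho,R}\le\|u_0\|_{\rho,R}+\|u_1\|_{\rho,R}$. By \eqref{UB}, the control
$g=f$ satisfies \eqref{moment}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-local}]
Take $A=-\Delta_D$, $\UU=L^2(\omega)$, and let $B$ be the extension by zero. The
inequality \eqref{spec} with $\rho=1/2$ is the Lebeau--Robbiano spectral
inequality \cite{LR,LZ}. We have $1/2<1/(2-\alpha)$ and
\[
u(T)=E_\alpha(-T^\alpha A)u_0+\int_0^Te_\alpha(T-t,A)Bf(t)\,dt.
\]
The result follows from Theorem \ref{theo-abs}.
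\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-neg}]
The state $z:=u_1-E_\alpha(-T^\alpha A)u_0$ belongs to $\mathcal R_T$. We write
it as a finite sum $\sum_\ell z_\ell$, where $Az_\ell=k_\ell^{2s}z_\ell$ and the
numbers $k_\ell>0$ are distinct. With $Y$ given by Lemma \ref{lem-Y}, define
\[
V(k):=\psi_k(-\Delta)\Big(Y(k^{2s})+\sum_\ell\frac{z_\ell}{k_\ell^{2s}-k^{2s}}\Big),
\qquad\Re k>0.
\]
This function is meromorphic with values in $L^2(\RR^N)$, with at most simple
poles at the $k_\ell$. By \eqref{Y}, the expression in parentheses is annihilated
in $\Omega$ by $(-\Delta)^s-k^{2s}$. Hence \eqref{psi} gives
$(\Delta+k^2)V(k)=0$ in $\Omega$.

The assumption $\alpha+2s\le2$ means that $s\pi\le\pi-\alpha\pi/2$. So
$k^{2s}\in S$ whenever $\Re k>0$. Fix $k_0>1+\max_\ell k_\ell$. By Lemma
\ref{lem-Y} and \eqref{psi-est}, $V$ is polynomially bounded for $\Re k\ge k_0$.
Let $\chi\in\mathcal D(\Omega)$ and $w(k):=(V(k),\chi)$. By \eqref{decay}, there
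are $m',d>0$ such that
\[
|k^{-m'}w(k)|\le Ce^{-d|\Im k|},\qquad\Re k\ge k_0.
\]
Thus $k^{-m'}w$ is a bounded holomorphic function in a half-plane, and the
Poisson integral of the logarithm of its boundary modulus is $-\infty$. Such a
function vanishes identically. By analytic continuation, $V(k)=0$ in $\Omega$ for
every $k$ with $\Re k>0$ other than the $k_\ell$.

Taking the residue at $k_\ell$, we find that $\psi_{k_\ell}(-\Delta)z_\ell=0$ in
$\Omega$. Since $z_\ell$ vanishes outside $\Omega$, it follows that
\[
\int_{\RR^N}\psi_{k_\ell}(|\xi|^2)\,|\widehat{z_\ell}(\xi)|^2\,d\xi=0.
\]
As $\psi_{k_\ell}>0$, we get $z_\ell=0$. Hence $z=0$. The last assertion follows
from $E_\alpha(-\lambda_nT^\alpha)>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-opt}]
We proceed in two steps.

{\bf Step 1}. Let $z\in\mathcal R_T$, and let $0<\theta<\pi/2$ with
$\theta\le\theta_*$. The function $W(k):=\psi_k(-\Delta)Y(k^{2s})$ solves
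$(\Delta+k^2)W=z$ in $\Omega$. It is holomorphic for $\Re k>0$. In the sector
$|\arg k|\le\theta$ we have $k^{2s}\in S$, so its $L^2$ norm is
$O(|k|^{-2}+|k|^{m'})$ for some $m'>0$.

For $k\in\mathcal C_\theta\setminus\{0\}$, let
$V(k):=W(k)-(\Delta+k^2)^{-1}z$, where the resolvent is taken in $L^2(\RR^N)$.
Then $V$ obeys the same bound, and $(\Delta+k^2)V=0$ in $\Omega$. Set
\[
\Phi(\tau,x):=\frac1{\pi i}\int_{\mathcal C_\theta}e^{-k\tau}V(k)(x)\,k^3\,dk.
\]
For $\tau>0$, the contribution of $W$ is zero by Cauchy's theorem. The residue
theorem, applied on the Fourier side to the other term, gives
\[
\Phi(\tau,\cdot)=-\Delta e^{-\tau\sqrt{-\Delta}}z,\qquad\tau>0.
\]
On the other hand, by \eqref{decay}, the integral converges locally in $L^2$ on
the open set
\begin{equation}\label{cone}
\{(\tau,x)\in\RR\times\Omega:\
\tau>-\operatorname{dist}(x,\partial\Omega)\tan\theta\}.
\end{equation}
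The integrand is harmonic in $(\tau,x)$. So $\Phi$ is harmonic, and therefore
real analytic, in \eqref{cone}. Letting $\tau\downarrow0$, we get
$-\Delta z=\Phi(0,\cdot)$ in $\Omega$. By elliptic regularity, $z$ is real
analytic in $\Omega$.

{\bf Step 2}. Let $\rho<1/(2s)$, and suppose that all elements of $\XX_{\rho,R}$
are real analytic in $\Omega$. Choose $2s\rho<\sigma<\sigma'<1$. Let
$\chi\in\mathcal D(\Omega)$ be of Gevrey order $1/\sigma'$ with
$\|\chi\|_{L^2}=1$, and put $\phi_j:=\chi e^{ijx_1}$. For every
$z\in\XX_{\rho,R}$, the function $\chi z$ is of Gevrey order $1/\sigma'$. Hence
the sequence $e^{j^\sigma}(z,\phi_j)$ is bounded. The uniform boundedness
principle gives
\[
\|e^{-RA^\rho}\phi_j\|_{L^2(\Omega)}\le Ce^{-j^\sigma}.
\]
But $\mathcal F(\phi_j,\phi_j)\le Cj^{2s}$, so at least half of
$\|\phi_j\|_{L^2}^2=1$ is carried by the eigenvalues $\lambda_n\le2Cj^{2s}$. Thus
$\|e^{-RA^\rho}\phi_j\|_{L^2(\Omega)}\ge c\exp(-C'j^{2s\rho})$. This is a
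contradiction, and so $\XX_{\rho,R}\not\subset\mathcal R_T$.

Finally, let $\alpha<1$ and $z\in\XX_{\rho,R+1}\setminus\mathcal R_T$. Since
$E_\alpha(-x)\ge c/(1+x)$, we can write $z=-E_\alpha(-T^\alpha A)u_0$ with
$u_0\in\XX_{\rho,R}$. This state cannot be steered to zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-reach}]
We proceed in three steps.

{\bf Step 1}. Fix $T>0$. Let $y:(0,\infty)\to W^{s,2}(\Omc)$ be measurable and
vanish a.e.\ outside $\OO$. Assume that
\begin{equation}\label{y-int}
\int_0^Tt^{\alpha-1}\|y(t)\|\,dt+\int_T^\infty t^{-1}\|y(t)\|\,dt<\infty.
\end{equation}
We claim that every $z\in L^2(\Omega)$ satisfying
\begin{equation}\label{inf}
(z,\varphi_n)=\lambda_n\int_0^\infty e_\alpha(t,\lambda_n)(U_{y(t)},\varphi_n)\,dt
\quad\mbox{for all }n
\end{equation}
belongs to $\mathcal R_T$. This proves part (1). Indeed, if $g$ steers $0$ to $z$
in time $T'$, we take $y(t)=g(T'-t)$ for $t<T'$ and $y(t)=0$ otherwise.

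Choose $\kappa\in(1/(2s),1/(2-\alpha))$, and put
$h_T(\lambda):=h(T^\alpha\lambda)$, with $h$ from Lemma \ref{lem-h}. For
$p\in\mathcal C_{2\pi/3}$, write $\zeta=-p^\alpha$. These points lie on two rays
interior to $S$. For $t\ge T$, define the entire function
\[
K_t(\lambda):=\frac1{2\pi i}\int_{\mathcal C_{2\pi/3}}e^{pt}\,q(\lambda,\zeta)\,dp,
\qquad
q(\lambda,\zeta):=\frac{1-h_T(\lambda)/h_T(\zeta)}{\lambda-\zeta}.
\]
By \eqref{h-sector} and $\alpha\kappa<1$,
\begin{equation}\label{weight}
\int_{\mathcal C_{2\pi/3}}|e^{pt}|\,\frac{1+|\zeta|^2}{|h_T(\zeta)|}\,|dp|\le\frac Ct,
\qquad t\ge T.
\end{equation}
The function $h_T$ is bounded within distance $2$ of the two rays. Treating the
cases $|\lambda-\zeta|\le1$ and $|\lambda-\zeta|>1$ separately, we get
$|q|\le C(1+|h_T(\lambda)|)/|h_T(\zeta)|$ for all $\lambda\in\CC$. For
$\lambda\in S$ with $|\lambda|\ge1$, we also have
\[
\Big|q(\lambda,\zeta)-\frac1\lambda\Big|
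\le\frac{C(1+|\zeta|^2)}{|\lambda|^2\,|h_T(\zeta)|}.
\]
This follows from \eqref{h-sector} when $|\zeta|\le|\lambda|/2$, and from the
previous bound otherwise. Since $\int_{\mathcal C_{2\pi/3}}e^{pt}\,dp=0$, we
deduce from \eqref{weight} that $K_t$ satisfies the assumptions of Lemma
\ref{lem-PW} with $\tau=T/2$ and $M=C/t$. Thus $K_t$ is the multiplier of a
profile $\eta_t$ that vanishes on $[T/2,\infty)$, depends continuously on $t$,
and satisfies $|\eta_t|\le C/t$.

For $\lambda>0$ we have $|\lambda-\zeta|\ge c\lambda$. So \eqref{Lap} and
\eqref{weight} give
\begin{equation}\label{tail}
\lambda\,|e_\alpha(t,\lambda)-K_t(\lambda)|\le Ch_T(\lambda)/t.
\end{equation}
The control
\[
g(T-\tau):=y(\tau)+\int_T^\infty\eta_t(\tau)\,y(t)\,dt,\qquad0<\tau<T,
\]
is admissible. It steers $0$ to $z-z'$, where by \eqref{inf} and \eqref{tail}
\[
|(z',\varphi_n)|\le Ch_T(\lambda_n)\int_T^\infty t^{-1}|(U_{y(t)},\varphi_n)|\,dt.
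\]
Since $\kappa>1/(2s)$, Minkowski's inequality and \eqref{y-int} show that
$z'\in\XX_{1/(2s),R}$ for every $R$. By Theorem \ref{theo-pos},
$z'\in\mathcal R_T$. The claim follows.

{\bf Step 2}. Now let $\Omega=(-1,1)$ and $z\in\mathcal R_T$. We take
$\theta=\theta_*$ in Step 1 of the previous proof. Then $\Phi(\tau,x)$ is
harmonic for $x+i\tau\in\mathcal Q$. As $\mathcal Q$ is convex and symmetric, we
can write $\Phi=f_1(x+i\tau)+f_2(x-i\tau)$ with $f_1,f_2$ holomorphic in
$\mathcal Q$. Hence $-z''=f_1+f_2$ on $\Omega$, and $z$ extends holomorphically
to $\mathcal Q$.

{\bf Step 3}. Conversely, let $z$ be holomorphic near $\overline{\mathcal Q}$.
Choose $1<\ell'<\ell$ and $\theta_*<\theta_1<\theta_2<\pi/2$ such that $z$ is
holomorphic near the closed rhombus $\mathcal Q'$ with vertices $\pm\ell$ and
$\pm i\ell\tan\theta_2$. If $Z'''=z$ near $\mathcal Q'$, then
\[
z(x)=\frac{3!}{2\pi i}\int_{\partial\mathcal Q'}\frac{Z(\zeta)}{(x-\zeta)^4}\,d\zeta,
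\qquad-\ell'\le x\le\ell'.
\]
For the $j$-th side of $\mathcal Q'$, let $n_j$ be the complex conjugate of the
inner unit normal. Then $n_j^2=-e^{\pm2i\theta_2}$, and
$\Re(n_j(x-\zeta))\ge c$ for $\zeta$ on that side. Therefore
\[
\frac{3!}{(x-\zeta)^{4}}=n_j^4\int_0^\infty r^3e^{-rn_j(x-\zeta)}\,dr.
\]
Integrating in $\zeta$, we obtain functions $A_j$ such that, on $[-\ell',\ell']$,
\[
z(x)=\sum_{j=1}^4\int_0^\infty e^{-rn_jx}A_j(r)\,dr,\qquad
|e^{-rn_jx}A_j(r)|\le Cr^3e^{-cr}.
\]
For $|\arg k|\le\theta_1$ we have $|k^2+r^2n_j^2|\ge c(|k|^2+r^2)$. So
\[
W(k)(x):=\sum_{j=1}^4\int_0^\infty\frac{e^{-rn_jx}A_j(r)}{k^2+r^2n_j^2}\,dr
\]
is holomorphic in $k$, solves $W''+k^2W=z$, and has norm $O((1+|k|)^{-2})$ in
$C^3([-\ell',\ell'])$.

Let $\chi\in\mathcal D(-\ell',\ell')$ be equal to $1$ near $[-1,1]$, and define
\[
Y(k^{2s}):=\psi_k(-\Delta)^{-1}(\chi W(k)).
\]
By \eqref{psi-est}, $Y$ is holomorphic for $|\arg\lambda|<2s\theta_1$, and
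$\|Y(\lambda)\|_{W^{s,2}(\RR)}\le C(1+|\lambda|)^{-1}$. By \eqref{psi}, it solves
\eqref{Y} near $\bOm$. Put $G(\lambda):=Y(\lambda)|_{\RR\setminus\Omega}$, so that
$Y(\lambda)-U_{G(\lambda)}\in W_0^{s,2}(\bOm)$. Testing \eqref{Y} at
$\lambda=\lambda_n$ with $\varphi_n$ gives
\[
(z,\varphi_n)=\lambda_n(U_{G(\lambda_n)},\varphi_n).
\]
Since $2s\theta_1>\pi-\alpha\pi/2$, there is $0<\phi<\pi/2$ with
$\pi-\alpha\phi<2s\theta_1$. Set
\[
y(t):=\frac\alpha{2\pi i}\int_{\mathcal C_\phi}e^{-pt}p^{\alpha-1}G(-p^\alpha)\,dp,
\qquad t>0.
\]
From $\|G(-p^\alpha)\|\le C|p|^{-\alpha/2}$ we get $\|y(t)\|\le Ct^{-\alpha/2}$,
so \eqref{y-int} holds. As in Lemma \ref{lem-PW}, \eqref{Lap} and Cauchy's
formula give $\int_0^\infty e_\alpha(t,\lambda)y(t)\,dt=G(\lambda)$ for
$\lambda>0$. Hence \eqref{inf} holds, and $z\in\mathcal R_T$ by Step 1.
\end{proof}

\end{document}
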